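\documentclass[amsmath,amssymb,preprint]{revtex4}
\newcommand{\E}{{\cal E}}
\newcommand{\Zs}{{\cal Z}}
\newcommand{\tr}{\mathrm{tr}\,}
\newcommand{\Tr}{\mathrm{Tr}\,}
\newcommand{\re}{\mathrm{Re}\,}
\newcommand{\im}{\mathrm{Im}\,}
\begin{document}
\title{Gaussian bounds and Lee-Yang singularities of the $\theta$-vacuum}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove volume independent bounds on the $\theta$ dependence of lattice QCD with Wilson quarks which hold at every gauge coupling. The vacuum energy density exists for all real $\theta$, and its second derivative is locally bounded from above. In a volume $V$, at most $O(Vr^2)$ Lee-Yang zeros lie within a distance $r$ of $\theta=0$. This rules out the higher order transitions with divergent topological susceptibility that the Lee-Yang analysis of the Vafa-Witten theorem had left open. After a dimension six term is added to the action, the bound $|Z(\theta+ih)|\le Z(\theta)e^{CVh^2}$ holds on any prescribed interval of real $\theta$, in spite of the sign problem. The number of zeros near each such angle is then controlled by the second difference of the vacuum energy. The zeros have a nonzero linear density only at first order transitions, where they cross the axis at right angles. The results extend to the $\mathbb{CP}^{N-1}$ sigma model.
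\end{abstract}
\maketitle

Few exact statements are known about the dependence of QCD on the vacuum angle. The best known is the Vafa-Witten inequality \cite{vw}: the measure is positive at $\theta=0$ and the $\theta$-term is a phase, so the vacuum energy density is minimal there. A minimum can still be singular \cite{ag,ji}. Aguado and Asorey \cite{aa} approached this problem through Lee-Yang theory \cite{ly}. They derived analyticity of the finite volume partition function from the BPS bound and observed that zeros only produce $\wedge$ cusps. They concluded that there is no first order transition at $\theta=0$.

Their argument leaves two questions open. It allows a line of zeros whose density vanishes at the origin as $|\theta|^\alpha$ with $0<\alpha\le1$, and with it a divergent topological susceptibility. It also gives no quantitative control at $\theta\neq0$, where the weight is complex.

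Reflection positivity is known to bound the susceptibility by a contact term \cite{seiler,as}. But a derivative at $\theta=0$, taken in finite volume, does not control the thermodynamic limit at nearby angles. Nor does a smooth vacuum energy control the zeros. The example $\cos(aV\theta)e^{-V\theta^2/4}$ of Ref.~\cite{ag} gives the energy $\theta^2/4$ away from its zeros, yet it has of order $Vr$ zeros within a distance $r$ of the origin. Detailed results on zeros exist for models with convergent contour expansions \cite{bbckk} and for effective descriptions of the $\theta$-vacuum \cite{als}. They do not cover QCD at arbitrary coupling.

In this note we address both questions in the lattice regularization. We first bound the curvature of the vacuum energy on the whole real axis. We then replace the BPS estimate, which is linear in $\im\theta$, by a quadratic one, valid also around nonzero real angles. The bounds on the zeros follow from these two results.

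Consider $SU(N)$ link variables on a four-dimensional torus $\Lambda$ with even sides $L_\mu\ge4$ and volume $V$. The quarks are Wilson fermions with unit Wilson parameter, antiperiodic boundary conditions and hopping parameters $0<\kappa_f<1/6$. As in the Vafa-Witten theorem, we assume $\prod_f\det D_f\ge0$. This holds when all flavors with $\kappa_f\ge1/8$ come in degenerate pairs. The pure gauge theory is included.

We use the standard clover charge \cite{dfrv}, regrouped as a sum $Q=\sum_cq_c$ over unit hypercubes,
\begin{equation}\label{clover}
q_c=-\frac{1}{2^9\pi^2}\sum_{x\in c}\ \sum_{\mu_1,\dots,\mu_4}
\epsilon_{\mu_1\mu_2\mu_3\mu_4}\,\tr U_{\mu_1\mu_2}(x)U_{\mu_3\mu_4}(x).
\end{equation}
The indices run over the four signed directions of the edges of $c$ that leave $x$. Here $U_{\mu\nu}(x)$ is a plaquette based at $x$, $\epsilon_{0123}=1$, and $\epsilon$ changes sign when a direction is reversed. The function $q_c$ is real, gauge invariant and odd under reflection in each midplane of $c$. Put $\sigma=\max|q_c|$.

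It will be useful to separate the two time slices of $c$. We regard lists of matrices as real vectors, with scalar product $R\cdot S=\sum\re\tr RS^\dagger$. For each of the twelve positively oriented edges $\ell=(x,y)$ of the lower spatial cube, set
\begin{equation}
X_\ell=\tfrac12U_\ell,\qquad Y_\ell=\frac{1}{32\pi^2}\,(B_xU_\ell+U_\ell B_y).
\end{equation}
Here $B_x$ is the anti-Hermitian part of the plaquette of that cube which is based at $x$, normal to $\ell$ and positively oriented about it. Define $X'$ and $Y'$ in the same way from the upper cube, after transporting its links down along the temporal links. Each term of (\ref{clover}) contains one temporal plaquette, and $\tr[\frac12(R-R^\dagger)B]=\re\tr RB$ for anti-Hermitian $B$. Summing over the lower and the upper vertices gives
\begin{equation}\label{bilinear}
q_c=Y\cdot X'-X\cdot Y'.
\end{equation}
The temporal plaquettes of the Wilson action add up to $\sum_cX\cdot X'$, since each spatial link lies in four cubes.

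For $\beta>0$, $\gamma\ge0$ and complex $z$, the partition function is
\begin{equation}\label{Z}
Z(z)=\int dU\,\exp\Big(\beta\sum_p\re\tr U_p-\frac\gamma2\sum_c|Y-Y'|^2+izQ\Big)\prod_f\det D_f .
\end{equation}
It is entire in $z$. The case $\gamma=0$ is ordinary Wilson QCD. The term $|Y-Y'|^2$ discretizes the dimension six operator $(D_0B)^2$, which is irrelevant by power counting. It is gauge invariant and even under the four reflections of $c$. We write $\langle\cdot\rangle_\theta$ for the normalized expectation at angle $\theta$.

The only input on the quarks is L\"uscher's transfer matrix formula \cite{luscher} (see also \cite{wenger}). Slice the torus along any axis. Let $U_t$ be the links in slice $t$. Let $\Omega_t$ be the links from $t$ to $t+1$, viewed as a gauge transformation of a slice. Then
\begin{equation}\label{det}
\prod_f\det D_f=\tr\prod_tM(U_t)\Gamma(\Omega_t).
\end{equation}
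Here $\Gamma$ is a unitary representation of the slice gauge group on a finite dimensional Fock space, with an invariant vector $|0\rangle$. The matrix $M(U)$ is continuous and strictly positive, and $M({}^\Omega U)=\Gamma(\Omega)M(U)\Gamma(\Omega)^{-1}$. Neither depends on the number of slices.

Suppose the bosonic part of an integrand is $\prod_tw(U_t)K_t(U_t,{}^{\Omega_t}U_{t+1})$, where the kernels $K_t$ are bounded and $w>0$ is continuous and gauge invariant. On square integrable functions $\psi(U)$ with values in Fock space, let $A$ be multiplication by $(wM)^{1/2}$. Let $P$ be the Haar average of the unitary maps $\psi(U)\mapsto\Gamma(\Omega)\psi({}^{\Omega^{-1}}U)$. It is an orthogonal projection that commutes with $A$. Writing out the kernel of $A^2K_tP$ and using (\ref{det}), we find that the functional integral equals
\begin{equation}\label{trace}
\Tr\prod_tT[K_t],\qquad T[K]=PAKAP .
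\end{equation}
These operators are Hilbert-Schmidt.

We begin with the real axis. Our first result is that, for every $\gamma\ge0$ and every real $\theta$, one has $Z(\theta)>0$, and
\begin{equation}
\E_\Lambda(\theta)=-\frac1V\ln\frac{Z(\theta)}{Z(0)}
\end{equation}
converges locally uniformly to a finite limit $\E(\theta)$ as all sides tend to infinity. Moreover,
\begin{equation}\label{curv}
|\E_\Lambda'|\le\sigma e^{\E_\Lambda},\qquad \E_\Lambda''\le2\sigma^2e^{2\E_\Lambda}
\end{equation}
on the whole real axis, and
\begin{equation}\label{cos}
0\le\E_\Lambda(\theta)\le-\ln\cos\sigma\theta\qquad\text{for }|\theta|<\pi/2\sigma .
\end{equation}

For the proof, give each hypercube its own real angle $\vartheta_c$, and call the resulting integral $Z[\vartheta]$. Take $w=1$ and share each plaquette term equally among the hypercubes that contain it. The action of a hypercube is reflection even and $q_c$ is odd. Hence $K_t(U',U)=\overline{K_t(U,U')}$, and $T[K_t]$ is self-adjoint for each of the four slicings.

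For constant angle, $Z(\theta)=\Tr T^L$ with $L$ even, so $Z(\theta)>0$ unless $T=0$. If two neighboring slices are pure gauge, then $q_c=0$ between them and $K>0$. Take a nonzero gauge invariant function $f\ge0$ supported close to the pure gauge orbit, and put $\psi=fA^{-1}|0\rangle$. Then $\langle\psi,T\psi\rangle=\int\!\!\int fKf>0$, so $T\ne0$. It follows also that $Z$ is even, because $Z(-\theta)=\overline{Z(\theta)}$.

Existence of the limit comes from monotonicity in the volume, an idea that goes back to Guerra \cite{guerra}. Let $\phi_\Lambda=V^{-1}\ln Z(\theta)$. The Schatten norm $\|T\|_L$ is nonincreasing in $L$, so $\phi_\Lambda$ is nonincreasing in each side. Also $\|T\|_L\ge\|T\|\ge(\Tr T^8/\Tr T^4)^{1/4}$. As a function of one side, $\phi$ therefore obeys $\phi(L)\ge2\phi(8)-\phi(4)$. The nonnegative quantity $b_\Lambda=\phi_{4^4}-\phi_\Lambda$ then obeys $b(L)\le2b(8)$ in each side, and so
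\begin{equation}
0\le b_\Lambda\le16\,b_{8^4}.
\end{equation}
The right side is a continuous function of $\theta$. Thus $\E_\Lambda$ converges pointwise, and it is bounded on bounded intervals uniformly in $\Lambda$.

Next apply H\"older's inequality for traces to (\ref{trace}). It bounds $|Z[\vartheta]|$ by the geometric mean of the partition functions in which the angles of one slab are repeated in all slabs. Doing this along the four axes in turn gives the chessboard estimate \cite{fils}
\begin{equation}\label{chess}
|Z[\vartheta]|\le\prod_cZ(\vartheta_c)^{1/V}.
\end{equation}
Let $F=e^{-\E_\Lambda}$. By the Vafa-Witten inequality, $F\le1$. Fix $\theta$, and shift the angle of a single hypercube by a real $\delta$. Then (\ref{chess}) shows that
\begin{equation}\label{G}
G(\delta)=F(\theta)\,\re\langle e^{i\delta q_c}\rangle_\theta
\qquad\text{satisfies}\qquad |G(\delta)|\le F(\theta+\delta)\le1 .
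\end{equation}
The weight in this expectation is complex, but $G$ is still the Fourier transform of a finite measure on $[-\sigma,\sigma]$. Bernstein's inequality states that an entire function of exponential type at most $\sigma$, bounded by $1$ on the real axis, has derivative bounded by $\sigma$ there \cite{boas}. Hence $|G'|\le\sigma$ and $|G''|\le\sigma^2$.

The smooth function $F(\theta+\delta)-G(\delta)$ is nonnegative and vanishes at $\delta=0$. Therefore $|F'(\theta)|\le\sigma$ and $F''(\theta)\ge-\sigma^2$. This gives (\ref{curv}), and the bound on $\E_\Lambda'$ makes the convergence locally uniform. At $\theta=0$ the measure is positive, and (\ref{G}) gives $F(\delta)\ge\langle\cos\delta q_c\rangle_0\ge\cos\sigma\delta$ for $|\delta|<\pi/2\sigma$. This proves (\ref{cos}).

On every bounded interval, $\E$ is thus a concave function plus a multiple of $\theta^2$. It has one-sided derivatives, and the jump of the topological density,
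\begin{equation}
J(\theta)=\E'(\theta^-)-\E'(\theta^+),
\end{equation}
is nonnegative, with $J(0)=0$. This strengthens the exclusion of $\vee$ cusps. No upward singularity such as $+|\theta-\theta_c|^{1+\alpha}$ with $\alpha<1$, or $-(\theta-\theta_c)^2\ln|\theta-\theta_c|$, can be the leading singularity at any real angle $\theta_c$.

We now leave the real axis. Our second result is a form of Gaussian domination, in the sense of Ref.~\cite{fss}. For $\gamma>0$ put
\begin{equation}
\theta_0=\sqrt{\beta\gamma},\qquad \rho=\max\,(\beta|X|^2+\gamma|Y|^2),
\end{equation}
where the maximum refers to one cube. Then, for real $h$ and $|\theta|<\theta_0$,
\begin{equation}\label{gauss}
|Z(\theta+ih)|\le Z(\theta)\exp\frac{3\rho Vh^2}{(\theta_0-|\theta|)^2}.
\end{equation}
Any prescribed interval of angles is covered by a coupling $\gamma$ of order $1/\beta$. Furthermore, for every $\gamma\ge0$, including the unmodified Wilson theory, there is a constant $C_0$ such that
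\begin{equation}\label{gauss0}
|Z(z)|\le Z(0)\,e^{C_0V(\im z)^2}\qquad\text{for all complex }z.
\end{equation}
It depends neither on $\Lambda$ nor on the quark masses.

Both bounds rest on a Schwarz inequality. Slice along the time axis, and let $w$ contain the spatial plaquettes and the factor $\exp(-\gamma\sum|Y|^2)$. Write $Z_K=\Tr T[K]^{L_0}$. For continuous maps $\Phi,\Psi$ from slice configurations to a Hilbert space, let $K_{\Phi\Psi}(U,U')=\langle\Phi(U),\Psi(U')\rangle$, antilinear in $\Phi$. Then $T[K_{\Phi\Psi}]=S_\Phi^*S_\Psi$, where $S_\Phi\psi=\int dU\,\Phi(U)\otimes(AP\psi)(U)$. H\"older's inequality with $2L_0$ factors gives
\begin{equation}\label{cs}
|Z_{K_{\Phi\Psi}}|^2\le Z_{K_{\Phi\Phi}}\,Z_{K_{\Psi\Psi}} .
\end{equation}

Let $\gamma>0$. Collect the variables of all cubes of a slice into the vector $\xi=(\sqrt\beta X+i\sqrt\gamma Y)/\sqrt2$. It lies in the complexification of the real vector space above, and we extend the scalar product bilinearly. By (\ref{bilinear}), the exponent of the temporal kernel is
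\begin{equation}\label{split}
\sum_c\big(\beta X\cdot X'+\gamma Y\cdot Y'+izq_c\big)
=\Big(1+\frac z{\theta_0}\Big)\,\xi\cdot\bar\xi'+\Big(1-\frac z{\theta_0}\Big)\,\bar\xi\cdot\xi'.
\end{equation}
Let $\Zs(s,s')$ be $Z_K$ for the kernel $K=\exp(s\,\xi\cdot\bar\xi'+s'\,\bar\xi\cdot\xi')$. Then $Z(z)=\Zs(1+z/\theta_0,1-z/\theta_0)$.

The usual proof of positivity of the Wilson kernel \cite{os} expands it in powers of $\beta$. The point of (\ref{split}) is that we can now expand in $s$ and $s'$ separately. Define
\begin{equation}
\Phi_{a,a'}=\bigoplus_{m,n\ge0}\frac{a^m\,a'^{\,n}}{\sqrt{m!\,n!}}\ \bar\xi^{\otimes m}\otimes\xi^{\otimes n}.
\end{equation}
The pair $\Phi_{a,a'},\Phi_{b,b'}$ produces the kernel with $s=\bar ab$ and $s'=\bar a'b'$. This has three consequences.

(i) For $s,s'\ge0$ the transfer operator is a power series in $s,s'$ with nonnegative operator coefficients. Hence it is nonnegative, and $\Zs$ is nondecreasing in each variable.

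(ii) Taking $|a|=|b|$ and $|a'|=|b'|$ in (\ref{cs}) gives $|\Zs(s,s')|\le\Zs(|s|,|s'|)$.

(iii) Taking $a,a',b,b'>0$ in (\ref{cs}) shows, by continuity, that $\ln\Zs$ is convex in $(\ln s,\ln s')$.

These are the properties of a gas with positive weights and two fugacities, although the functional integral has a sign problem whenever $s\ne s'$. For $s=s'>0$ the measure is positive, and $|\beta X\cdot X'+\gamma Y\cdot Y'|\le\rho$ gives
\begin{equation}\label{diag}
e^{-|s-1|\rho V}\le\Zs(s,s)/Z(0)\le e^{|s-1|\rho V}.
\end{equation}

Put $\tau=\theta/\theta_0$, $d=\theta_0-|\theta|$ and $\lambda=(1+h^2/d^2)^{1/2}$. Since $|1\pm(\theta+ih)/\theta_0|\le\lambda(1\pm\tau)$, properties (i) and (ii) give
\begin{equation}\label{pyth}
|Z(\theta+ih)|\le\Zs\big(\lambda(1+\tau),\lambda(1-\tau)\big).
\end{equation}
As in Ref.~\cite{aa}, the imaginary part of the angle has been traded for a change of couplings. Here the change is of second order in $h$, and the real part of the angle is kept.

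By (i) and (\ref{diag}), $Z(\theta)\ge Z(0)e^{-\rho V}$ and
\begin{equation}
\Zs\big(e(1+\tau),e(1-\tau)\big)\le\Zs(2e,2e)\le Z(\theta)\,e^{6\rho V}.
\end{equation}
If $|h|\le d$, then $0\le\ln\lambda\le1$. By (iii), the right side of (\ref{pyth}) is at most $Z(\theta)e^{6\rho V\ln\lambda}$. Since $\ln\lambda\le h^2/2d^2$, we obtain (\ref{gauss}). If $|h|>d$, we use $|Z(\theta+ih)|\le Z(0)e^{\sigma|h|V}$ and $\sigma\le\rho/\theta_0$, which follows from (\ref{bilinear}). They give $|Z(\theta+ih)|\le Z(\theta)e^{\rho V(1+|h|/\theta_0)}$, and again (\ref{gauss}) holds.

Positivity of the measure gives $|Z(z)|\le Z(i\,\im z)$. So for $\gamma>0$ the bound (\ref{gauss0}) holds with $C_0=3\rho/\theta_0^2$.

The case $\gamma=0$ needs another argument. Divide the spatial cubes into eight classes according to the parities of their coordinates. Cubes of the same class share no links. Let ${\cal C}$ be the set of $V/8$ hypercubes lying over one class. The part of the Wilson kernel carried by the twelve links of a cube is
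\begin{equation}
e^{4\beta X\cdot X'}=\langle\varphi(X),\varphi(X')\rangle,\qquad
\varphi(X)=\bigoplus_{n\ge0}\sqrt{(4\beta)^n/n!}\;X^{\otimes n}.
\end{equation}
The remaining links have kernels of the same form. The function $q(X,X')$ in (\ref{bilinear}) is a real antisymmetric polynomial. Define
\begin{equation}
\chi(X)=q\Big(\frac{\nabla_\zeta}{4\beta},X\Big)\varphi(\zeta)\Big|_{\zeta=X}.
\end{equation}
Differentiating the exponential, we find
\begin{equation}
\langle\varphi(X),\chi(X')\rangle=q(X,X')\,e^{4\beta X\cdot X'},\qquad
\langle\chi(X),\chi(X')\rangle=p(X,X')\,e^{4\beta X\cdot X'},
\end{equation}
where $p$ is a polynomial in $X$, $X'$ and $1/\beta$. Let $\bar p$ be the maximum of $|p|$ over link configurations.

Take for $\Phi$ the tensor product of all the maps $\varphi$. Obtain $\Psi$ from it by replacing $\varphi$ with $\varphi+\eta\chi$, for real $\eta$, on the cubes of the chosen class. In $K_{\Psi\Psi}$ the terms linear in $\eta$ cancel on each cube, because $q$ is antisymmetric. So (\ref{cs}) and (\ref{trace}) give
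\begin{equation}\label{cancel}
\Big\langle\prod_{c\in{\cal C}}(1+\eta q_c)\Big\rangle_0^2
\le\Big\langle\prod_{c\in{\cal C}}(1+\eta^2p_c)\Big\rangle_0\le e^{\eta^2\bar pV/8}.
\end{equation}
For $|h|\le1/16\sigma$, take $\eta=8h$ and use $e^x\le(1+x)e^{x^2}$, valid for $|x|\le1/2$. H\"older's inequality over the eight classes then yields
\begin{equation}
\langle e^{hQ}\rangle_0\le\prod_{\cal C}\Big\langle\exp\Big(8h\sum_{c\in{\cal C}}q_c\Big)\Big\rangle_0^{1/8}
\le e^{(8\sigma^2+4\bar p)Vh^2}.
\end{equation}
For larger $|h|$ we have $\langle e^{hQ}\rangle_0\le e^{\sigma|h|V}\le e^{16\sigma^2Vh^2}$. This proves (\ref{gauss0}) for $\gamma=0$, with $C_0=16\sigma^2+4\bar p$.

We can now turn to the Lee-Yang zeros $z_k$, counted with multiplicity. Let $n(\theta,r)$ be the number of them with $|z_k-\theta|\le r$. For every $\gamma\ge0$ and every $r>0$ we claim that
\begin{equation}\label{origin}
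n(0,r)\le eC_0Vr^2,\qquad \Big|\sum_{|z_k|\le r}z_k^{-2}\Big|\le9C_0V .
\end{equation}

Let $u_\Lambda(z)=V^{-1}\ln|Z(z)/Z(0)|$. Jensen's formula reads
\begin{equation}\label{jensen}
\frac1V\int_0^Rn(\theta,t)\,\frac{dt}t=\frac1{2\pi}\int_0^{2\pi}\big[u_\Lambda(\theta+Re^{i\omega})-u_\Lambda(\theta)\big]\,d\omega .
\end{equation}
At $\theta=0$ the right side is at most $C_0R^2/2$ by (\ref{gauss0}). Taking $R=\sqrt e\,r$ gives the first claim.

For the second, we use the Fourier form of the Poisson-Jensen formula \cite{rt}:
\begin{equation}
\frac V{2\pi}\int_0^{2\pi}u_\Lambda(re^{i\omega})e^{-2i\omega}d\omega
=-\frac{r^2}4\langle Q^2\rangle_0+\frac14\sum_{|z_k|\le r}\Big(\frac{r^2}{z_k^2}-\frac{\bar z_k^2}{r^2}\Big).
\end{equation}
By (\ref{jensen}) the circle average of $u_\Lambda$ is nonnegative. The average of $|u_\Lambda|$ is therefore at most twice that of its positive part, and so at most $C_0r^2$. Expanding (\ref{gauss0}) at the origin gives $\langle Q^2\rangle_0\le2C_0V$. Hence the sum in (\ref{origin}) has modulus at most $(4+2+e)C_0V$, as claimed.

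There are no zeros on either axis, so the zeros come in quadruplets. Thus the $k$-th zero of a quadrant lies at a distance of at least $2(k/eC_0V)^{1/2}$ from the origin.

The measures $V^{-1}\sum_k\delta_{z_k}$ are locally bounded by (\ref{origin}). Let $\nu$ be any of their limit points as all sides tend to infinity. Suppose that near the origin $\nu$ is carried by a curve and its mirror images. Let the curve leave the origin at an angle $\omega$, with density per unit length asymptotic to a positive multiple of $|z|^\alpha$. The first bound in (\ref{origin}) forces $\alpha\ge1$. If $\alpha=1$, the second forces $\cos2\omega=0$, since otherwise $\int_{\varepsilon<|z|<r}z^{-2}d\nu$ would diverge as $\varepsilon\to0$. This is the $45^\circ$ impact angle familiar from transitions with a finite second derivative \cite{jjk}. The singular densities proposed in Ref.~\cite{aa} as a source of divergent susceptibility do not occur. Indeed, (\ref{cos}) and (\ref{gauss0}) show directly that the vacuum energy is $O(|\theta|^2)$ along both axes, whatever the geometry of the zeros.

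For $\gamma>0$ we can treat every real angle. Fix a compact interval $I\subset(-\theta_0,\theta_0)$. Below, $r$ is small and the constants $C$ depend on $I$ and on the couplings, but not on $\Lambda$. Define the second difference
\begin{equation}
\Delta_\Lambda(\theta,R)=2\E_\Lambda(\theta)-\E_\Lambda(\theta+R)-\E_\Lambda(\theta-R).
\end{equation}
We show that, for all $\theta\in I$,
\begin{eqnarray}
n(\theta,r)&\le&V\big[\tfrac12\Delta_\Lambda(\theta,er)+Cr^2\big],\label{count}\\
\#\{k:\ \re z_k\in I,\ |\im z_k|\le r\}&\le&CVr,\label{strip}\\
\lim_{r\to0}\frac1r\int f\Big(\frac{z-\theta}r\Big)\,d\nu(z)&=&\frac{J(\theta)}{2\pi}\int_{-\infty}^\infty f(iy)\,dy .\label{angle}
\end{eqnarray}
In the last line, $f$ is any continuous function of compact support.

By (\ref{gauss}), on a neighborhood of $I$ we have
\begin{equation}\label{ridge}
u_\Lambda(x+iy)\le-\E_\Lambda(x)+Cy^2,
\end{equation}
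with equality at $y=0$. Insert this in (\ref{jensen}) with $R=er$. The left side is at least $n(\theta,r)/V$. The right side is at most $CR^2$ plus the angular average of $\frac12\Delta_\Lambda(\theta,R|\cos\omega|)$. By (\ref{curv}), $\Delta_\Lambda(\theta,t)+Ct^2$ is nondecreasing for small $t\ge0$. This proves (\ref{count}).

To obtain (\ref{strip}), cover the strip by discs of radius $2r$, centered at points of $I$ with spacing of order $r$. Then sum (\ref{count}), using $\Delta_\Lambda(\theta,R)\le R\int_{\theta-R}^{\theta+R}|\E_\Lambda''|$. By (\ref{curv}), the integral of $|\E_\Lambda''|$ over a bounded interval is bounded uniformly in $\Lambda$, so the sum is $O(Vr)$.

For (\ref{angle}) we need a compactness theorem \cite{hormander}. Consider a sequence of subharmonic functions on a domain, locally bounded above uniformly and bounded below at one point. It has a subsequence that converges in $L^1_{\rm loc}$ to a subharmonic function, and this limit is everywhere at least the upper limit of the subsequence.

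Apply the theorem to the functions $u_\Lambda$ along the sequence that defines $\nu$. The limit $u$ satisfies $\nabla^2u=2\pi\nu$, and $u\ge-\E$ on the real axis. The bound (\ref{ridge}) passes to the limit almost everywhere, and then everywhere by the sub-mean value property. Hence $u=-\E$ on a real neighborhood of $I$.

Now rescale, setting $v_r(z)=[u(\theta+rz)-u(\theta)]/r$. On the real axis $v_r$ converges locally uniformly to the function $g$ given by $g(x)=-\E'(\theta^\pm)\,x$ for $\pm x\ge0$. Off the axis, $v_r(x+iy)\le v_r(x)+Cry^2$. By the same theorem, $v_r$ has limit points $v$ as $r\to0$, and each of them satisfies $v(z)\le g(\re z)$, with equality on the real axis.

In each of the half planes $\re z>0$ and $\re z<0$, the function $v-g(\re z)$ is therefore subharmonic, nonpositive, and zero at interior points. By the maximum principle it vanishes. So $v_r\to g(\re z)$ in $L^1_{\rm loc}$. Taking Laplacians and using $g''=J(\theta)\,\delta(x)$ gives (\ref{angle}).

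In summary, for $\gamma>0$ the zeros near the real interval $(-\theta_0,\theta_0)$ are controlled by the vacuum energy on it. By (\ref{strip}), $\nu$ gives no weight to that interval, which excludes the scenario of Ref.~\cite{ag} at all these angles. By (\ref{angle}), the zeros have a nonzero linear density exactly at the first order transitions. There they cross the axis at right angles, with density $J/2\pi$. By (\ref{count}), a second difference of order $r^{1+\alpha}$, with $0<\alpha\le1$, allows a weight of at most $O(r^{1+\alpha})$ in a disc of radius $r$. In particular the weight is $O(r^2)$ at almost every angle, because a concave function is twice differentiable almost everywhere. First order transitions at $\theta\ne0$, such as the one expected at $\theta=\pi$ in the continuum, are compatible with all these bounds.

The same proofs apply to the two-dimensional $\mathbb{CP}^{N-1}$ model. Its variables are rank one projectors $\Pi_x$, with weight $\exp\beta\sum_{\langle xy\rangle}\tr\Pi_x\Pi_y$. For a plaquette with lower edge $(1,2)$, take $X=(\Pi_1,\Pi_2)/\sqrt2$, and let both components of $Y$ be the same constant multiple of $i[\Pi_1,\Pi_2]$. Then (\ref{bilinear}) is proportional to the sum of $\im\tr\Pi_x\Pi_y\Pi_w$ over the four oriented triangles of the plaquette. This is a lattice topological density, and it is odd under both reflections. The operators $M$ and $P$ are trivial, there are two axes and two classes of cells, and only numerical constants change.

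The proof of (\ref{curv}) and (\ref{cos}) does not use the form (\ref{bilinear}). It therefore also covers the geometric charge \cite{bl}, symmetrized as in Ref.~\cite{as}. The growth of the $\mathbb{CP}^1$ susceptibility in physical units cannot be explained by a transition with infinite susceptibility at $\theta=0$ in this lattice model.

We end with the limits of the analysis. All bounds are at fixed lattice spacing, with constants in lattice units, and no continuum limit is claimed. The clover charge is not an integer, and periodicity in $\theta$ was not used. For the unmodified Wilson action we control the vacuum energy on the whole real axis, but the zeros only near the origin. Finally, the power $r^2$ in (\ref{origin}) cannot be improved using these bounds alone. The function $e^{-V\chi_1z^2/2}+e^{-V\chi_2z^2/2}$, with $0<\chi_1<\chi_2$, obeys the curvature and Gaussian bounds. Its zeros lie on the diagonals, and asymptotically $(\chi_2-\chi_1)Vr^2/\pi$ of them are within a distance $r$ of the origin. This is the form one expects when two parity conserving phases with different susceptibilities coexist.

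\end{document}
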